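\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\vt}{\vartheta}

\begin{document}

\title[Long-range order by bounded stirring]{Long-Range Order in the Planar XY Model Stirred by a Bounded Incompressible Flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study XY rotors that are carried through the plane by a prescribed incompressible flow and interact, at positive temperature, through a ferromagnetic coupling of finite range. In equilibrium the Mermin--Wagner theorem prevents such a system from ordering. We show that at every sufficiently low temperature there is a smooth and arbitrarily slow flow, which keeps the particles uniformly separated, under which an aligned state stays magnetized for all time. A continuous symmetry can therefore be broken in a two-dimensional system with finite range, bounded speed and non-degenerate noise, with no feedback from the spins to the motion.

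We also show that the same flow produces long-range order from arbitrary initial data. The proofs treat the full nonlinear dynamics, including phase slips and vortices.
\end{abstract}

\maketitle

\section{Introduction and main results}

Whether thermal noise destroys the order of a large system depends on its dimension and on its symmetry. In equilibrium, a planar system with short-range interactions cannot break a continuous internal symmetry \cite{MW,MS,ISV}. Away from equilibrium this restriction is expected to fail, and the usual explanation is that motion spreads information about the local orientation faster than diffusion does.

This expectation is supported by simulations and physical theories of flocks \cite{Vi,TT}, of magnets driven by two heat baths \cite{BR}, and of order parameters advected by a flow \cite{NMS,MN,Ik}. On the rigorous side, Tasaki \cite{Ta} proved that mobility is not enough: hard-core particles with a finite-range XY interaction have no long-range order in any of their thermal equilibrium states. He posed the problem of understanding rigorously which violations of detailed balance do lead to symmetry breaking.

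Our main result shows that one such violation is passive stirring at bounded speed. As far as we know, it is the first proof in the literature that an XY model in the plane with finite-range interactions can have long-range order at positive temperature.

\subsection*{Symmetry breaking for advected rotors}

Particles start from the points of a set $\Lambda\subset\Z^2$ and follow a divergence-free vector field $u$:
\begin{equation}\label{e:flow}
\dot x_i=u(t,x_i),\qquad x_i(0)=i\in\Lambda .
\end{equation}
Each particle carries an angle $\theta_i\in\T=\R/2\pi\Z$. The angles obey the Langevin dynamics of the XY model (the noisy Kuramoto model) at temperature $T>0$,
\begin{equation}\label{e:xy}
d\theta_i=\sum_{j\ne i}J(|x_i-x_j|)\sin(\theta_j-\theta_i)\,dt+\sqrt{2T}\,dW_i ,
\end{equation}
where the $W_i$ are independent Brownian motions. We assume only the following.
\begin{enumerate}
\item[(J)] The function $J\colon[0,\infty)\to[0,\infty)$ is continuous, vanishes on $[1,\infty)$, and satisfies $J(\rho)>0$ for some $\rho\in(0,1)$.
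\end{enumerate}

\begin{theorem}\label{t:main}
Assume (J) and let $\eps>0$. There is $T_0=T_0(J,\eps)>0$ such that for every $T\in(0,T_0]$ there are a set $\Lambda\subset\Z^2$ and a smooth divergence-free vector field $u$ on $[0,\infty)\times\R^2$, with all derivatives bounded, for which the following hold.
\begin{enumerate}
\item[(i)] The set $\Lambda$ has lower density at least $1-\eps$. Moreover $|u|+|\nabla u|\le\eps$, and $|x_i(t)-x_j(t)|\ge\rho$ for all $t\ge0$ and $i\ne j$.
\item[(ii)] If $\theta_i(0)=0$ for all $i$, then
\[
\inf_{t\ge0}\,\inf_{i\in\Lambda}\E\cos\theta_i(t)\ge1-\eps,
\qquad
\inf_{t\ge0}\,\inf_{i,j\in\Lambda}\E\cos\bigl(\theta_i(t)-\theta_j(t)\bigr)\ge1-\eps .
\]
\item[(iii)] For every initial configuration and all $i,j\in\Lambda$,
\[
\liminf_{t\to\infty}\frac1t\int_0^t\E\cos\bigl(\theta_i(s)-\theta_j(s)\bigr)\,ds\ge1-\eps .
\]
\end{enumerate}
\end{theorem}

\begin{remark*}
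By rotation invariance, (ii) says that the system remembers an arbitrary initial direction forever. By (i), each particle interacts with a bounded number of others at any time. If the motion were stopped at any instant, the Mermin--Wagner theorem would therefore apply to the resulting Gibbs measures. Part (iii) implies that the time-averaged square magnetization of every finite set of particles, however large, is asymptotically at least $1-\eps$.
\end{remark*}

The flow is built for the purpose. It is time-dependent, it depends on $T$, and it can pull groups of particles out of interaction range. We do not prove that Couette flow orders the continuum model of \cite{NMS}, nor do we treat the Vicsek model.

\subsection*{Comparison with earlier work}

The closest results concern motion that is independent of the spins. Nakano, Minami and Sasa \cite{NMS} predicted order for the $O(2)$ model in Couette flow from a linearized calculation and simulations. Minami and Nakano \cite{MN} studied shear and elongational flows in the large-$N$ limit. Gro{\ss}mann, Peruani and B\"ar \cite{GPB} found, by a physical theory and simulations, that Brownian motion of the oscillators gives only quasi-long-range order, while superdiffusive transport can give true order. The linear flows and L\'evy flights in these works have unbounded speed. Likewise, the ordered planar XY models known in equilibrium \cite{KP} have interactions of unbounded range.

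A linearized calculation ignores the fact that angles are only defined modulo $2\pi$, and this can matter. In an XY model with conserved noise, for instance, spin-wave theory predicts order \cite{Cons}, while rare phase slips have been reported to destroy it \cite{Slips}. In our model slips occur at a positive rate everywhere. Most of the proof is devoted to showing that their effects cancel.

\subsection*{Strategy of the proof}

We organize the particles into nested groups, as in Dyson's hierarchical model \cite{Dy}. The stirring makes a group of diameter $\ell$ forget its internal state in time roughly $\ell^{3/2}$, instead of the diffusive time $\ell^2$. During that time the overall phase of the group wanders with variance roughly $\ell^{3/2}/\ell^2$, which is summable over the scales. Since $\ell^{3/2}\gg\ell$, this is compatible with bounded speed.

To justify this, we show that a group behaves like a single rotor at a lower temperature, and that two groups can be made to agree on the midpoint of their phases. Two inductive steps alternate. The first reduces typical errors by averaging, and the second makes large errors rare.

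The second step is a form of von Neumann's error correction by redundancy \cite{vN}. Its use inside a local hierarchical dynamics is due to Tsirelson \cite{Ts} and G\'acs \cite{Ga}; see also \cite{BDL}. Those constructions protect information by restoring it to a discrete set of correct states. A continuous phase has no such restoring force, so we must also show that the small errors have no systematic drift. We obtain this from an exact symmetry of the midpoint operation, combined with the Gaussian rotation of an isolated group. In one coupling argument we follow the scheme of \cite[Section~2]{IXZ}: the linear dynamics contracts over one dissipation time, and the nonlinear terms are summed by Duhamel's formula. Apart from standard facts about Markov processes, the proof is self-contained.

\subsection*{Organization of the paper}

Section~\ref{s:units} states the two inductive steps and starts the induction. Section~\ref{s:cancel} contains the cancellation estimates, and the two steps are proved in Sections~\ref{s:avg} and~\ref{s:corr}. We construct the flow and prove Theorem~\ref{t:main} in Section~\ref{s:flow}.

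\section{Groups of rotors and the inductive steps}\label{s:units}

For $\theta\in\T$, let $\langle\theta\rangle$ be its lift to $(-\pi,\pi]$, and let $|\theta|=|\langle\theta\rangle|$. For $x\in\T^n$ and $a\in\T$, the state $x+a$ is obtained by adding $a$ to every coordinate. A state is \emph{aligned} if its coordinates are equal. Distances between laws are in total variation, and $\|\cdot\|_2$ is the norm in $L^2(\P)$. Constants $C$ depend at most on $J$.

Until Section~\ref{s:flow} we ignore the positions, and replace $J(|x_i-x_j|)$ in \eqref{e:xy} by prescribed couplings $J_{ij}(t)=J_{ji}(t)\ge0$. The dynamics commutes with rotations $x\mapsto x+a$ and, in law, with the reflection $x\mapsto-x$.

\begin{definition}
A \emph{unit} $U$ consists of a number of rotors $n$, a period $\tau$, a margin $\vt>0$, a phase function, and two schedules of couplings on $[0,\tau]$.
\begin{itemize}
\item The \emph{phase} $\phi\colon\T^n\to\T$ is measurable, with $\phi(0)=0$, $\phi(x+a)=\phi(x)+a$ and $\phi(-x)=-\phi(x)$. We call $x-\phi(x)$ the \emph{shape} of $x$.
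\item The \emph{idle} is a schedule for one copy of $U$.
\item The \emph{exchange} is a schedule for two copies of $U$, invariant under swapping them.
\end{itemize}
A \emph{gate} is an exchange followed by an idle of both copies. An \emph{operation} is a gate, or an idle that is not part of a gate. We write
\[
\delta=(2T\tau/n)^{1/2},\qquad L=\log(1/\delta).
\]
\end{definition}

The average of the $n$ Brownian motions of a unit is independent of their differences and does not affect the drift. Hence the state after $k$ consecutive idles is
\begin{equation}\label{e:gauss}
Y+g,\qquad\text{where $g\sim N(0,k\delta^2)$ is independent of $Y$.}
\end{equation}
Also, the shape of an idling unit is a Markov chain, and the change of its phase depends only on the shape and the noise.

An idle that takes the phase from $\phi$ to $\tilde\phi$ has \emph{error} $e=\langle\tilde\phi-\phi\rangle$ and \emph{size} $z=|e|$. For a gate that takes $(\phi_1,\phi_2)$ to $(\tilde\phi_1,\tilde\phi_2)$ we set
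\[
e=\langle\tilde\phi_1+\tilde\phi_2-\phi_1-\phi_2\rangle,\qquad
f=\langle\tilde\phi_1-\tilde\phi_2\rangle,\qquad
z=|e|+|f|+\one_{\mathcal W}.
\]
Here $\mathcal W$ is the event that $|\phi_1-\phi_2|\le\pi-\vt$ and $\tilde\phi_1$ is farther than $\pi/2$ from the midpoint of the shorter arc between $\phi_1$ and $\phi_2$. By \eqref{e:gauss}, $e$ and $f$ almost surely differ from $\pi$.

If $z<1$, then the input phases have lifts $a_1,a_2$ such that
\begin{equation}\label{e:rule}
|a_1-a_2|<\pi+\vt,\qquad \tilde\phi_{1,2}=\tfrac12(a_1+a_2+e\pm f)\pmod{2\pi}.
\end{equation}
Indeed, the second relation holds for some lifts with $|a_1-a_2|\le2\pi$, and $|a_1-a_2|\ge\pi+\vt$ would imply $\mathcal W$. It follows that \eqref{e:rule} holds for \emph{any} lifts with $|a_1-a_2|\le\pi-\vt$. We say that a gate is \emph{linear} when \eqref{e:rule} holds for the lifts in use. We always have $\vt\le1/100$, and so the following maximum principle holds.
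\begin{enumerate}
\item[(M)] Suppose that the phases of some units lie in an arc of length at most $2$, and that these units then perform operations among themselves of total size $E\le1/4$. Then all gates are linear, and the phases stay within $E$ of that arc.
\end{enumerate}

\begin{definition}
A unit is \emph{$\alpha$-accurate} if it has the following two properties.
\begin{enumerate}
\item[(U1)] For any two initial states, the laws of the shape after one idle are at distance at most $\delta^{10}$.
\item[(U2)] If one or two copies start from arbitrary states, idle once, and then perform an operation, the size of that operation satisfies $\|z\|_2\le\alpha$. The same is true for an idle that starts from an aligned state.
\end{enumerate}
It is \emph{reliable} if $\P(z>L^{-1/10})\le\delta^3$ in the situations of (U2).
\end{definition}

Larger units are built from smaller ones as follows. A \emph{layer} on a set of copies of $U$ is specified by a waiting time $r\ge4$ and a partial matching. All copies idle $r$ times. Then each matched pair performs a gate, while each unmatched copy idles twice. A layer is \emph{empty} if nothing is matched, and a \emph{circuit} is a sequence of layers.

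A unit $U'$ is \emph{built from $M$ copies of $U$} if its idle is a circuit on $M$ copies and its exchange is a circuit on $2M$ copies. We call a copy of $U'$ a \emph{block}, and mark its parameters by primes. We say that $U'$ is \emph{tight} if, in the situations of (U2) for $U'$, the following holds with probability at least $1-\delta^{1/4}$. When the operation of $U'$ begins, each copy of $U$ has phase within $\delta^{1/4}$ of the phase of its block, and the operations of $U$ that make it up have total size at most $\delta^{1/4}$.

Theorem~\ref{t:main} rests on the next three results. In the last two, $\delta$ is smaller than an absolute constant, and $o(1)$ tends to zero uniformly as $\delta\to0$.

\begin{proposition}\label{p:base}
Let $n=1$, $\phi(\theta)=\theta$, $\tau=T^{-2/3}$ and $\vt=1/200$. Let the exchange be given by any coupling in $[0,\max J]$ that equals $J(\rho)$ on $[\tau/3,2\tau/3]$. For small $T$, this unit is $C\delta$-accurate and reliable.
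\end{proposition}

\begin{proposition}[Averaging]\label{p:avg}
Let $U$ be $\gamma\delta$-accurate and reliable, with $1\le\gamma\le e^{\sqrt L}$ and $\vt\le1/100$. Let $M$ be the largest power of $4$ with $M\le\delta^{-1/20}$. There is a tight, $C\gamma\delta'$-accurate unit $U'$, built from $M$ copies of $U$, with
\[
\delta'=\delta^{1+1/160+o(1)},\qquad \vt'=\vt+12L^{-1/10}.
\]
\end{proposition}

\begin{proposition}[Correction]\label{p:corr}
Let $U$ be $\gamma\delta$-accurate, with $1\le\gamma\le e^{\sqrt L}$ and $\vt\le1/100$. Let $K$ be the largest power of $4$ with $K\le L^{1/4}$. There is a tight, reliable, $e^{L^{1/3}}\gamma\delta'$-accurate unit $U'$, built from $K$ copies of $U$, with
\[
\delta\le\delta'=\delta^{1+o(1)},\qquad \vt'=\vt+K^{-1/2}.
\]
\end{proposition}

\begin{remark*}
The number $\delta$ is the wandering of the phase caused by the Gaussian rotation \eqref{e:gauss} alone, and $\gamma$ measures the excess due to everything else. The point is that $\gamma$ stays below every negative power of $\delta$.
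\end{remark*}

\begin{proof}[Proof of Proposition~\ref{p:base}]
Property (U1) is trivial, and the error of an idle is a wrapped Gaussian of variance $\delta^2=2T^{1/3}$. In a gate, the sum of the two angles is a Brownian motion, and their difference satisfies
\[
d\Delta=-2J_{12}(t)\sin\Delta\,dt+2\sqrt T\,dB .
\]
Let $\omega$ be the sum of the oscillations of these two noises during the gate. Then $\omega/\delta$ has Gaussian tails. The drift of $\Delta$ points towards the nearest multiple of $2\pi$. Hence, for $k\in\Z$,
\begin{equation}\label{e:trap}
|\Delta(s)-2\pi k|+\omega<\pi\quad\Longrightarrow\quad
|\Delta(t)-2\pi k|\le|\Delta(s)-2\pi k|+\omega\ \text{ for }t\ge s .
\end{equation}

On $[\tau/3,2\tau/3]$ the process $y=\Delta-\pi$ has generator $\mathcal L=2T\partial_y^2+2J(\rho)\sin y\,\partial_y$. For $G(y)=(y^2+T)^{1/2}$ we have $\mathcal LG\ge\sqrt T/C$ on $|y|\le\pi-\sqrt T$. The first term gives this for $|y|\le\sqrt T$, and the second gives it elsewhere. So from any starting point, $\Delta$ comes within $\sqrt T$ of $2\pi\Z$ in expected time at most $CT^{-1/2}$. By the Markov property it does so during $[\tau/3,2\tau/3]$, except with probability $C\exp(-T^{-1/6}/C)$.

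If this happens and $\omega<\vt$, then \eqref{e:trap} gives $|f|\le\sqrt T+\omega$. If also $|\Delta(0)|\le\pi-\vt$, then $\Delta$ stays in $(-\pi,\pi)$, so $\mathcal W$ does not occur. Thus $z\le\sqrt T+2\omega$ outside an event of probability at most $\delta^{10}$, and both claims follow.
\end{proof}

\section{Symmetry and cancellation of errors}\label{s:cancel}

In this section $U$ is $\alpha$-accurate with $\alpha\ge\delta$, the number $\delta$ is small, and all waiting times are at most $1/\delta$. An operation in a circuit is \emph{regular} unless it is performed in the first period from a non-aligned state. Every operation ends with an idle, so (U2) applies to all regular operations.

Let $\mu$ be the law of the shape after one idle from an aligned state. It is invariant under reflection. Let $Q_a^k$ be the law of the state after $k$ idles from $a+S$, where $S\sim\mu$. Finally, let $\beta(x)$ be the $L^2$-norm of the error of an idle started from $x$. By (U2), $\|\beta(X)\|_2\le\alpha$ if $X$ is aligned or is the state after an idle.

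\begin{lemma}\label{l:forget}
For any state $x$ and any $a\in\T$, the distance between $Q_a^k$ and the law after $k+1$ idles from $x$ is at most
\[
\delta^{10}+\frac{|\phi(x)-a|+\beta(x)}{\delta\sqrt k}.
\]
\end{lemma}

\begin{proof}
After the first idle the state is $a+o+S$, where $o=\langle\phi(x)-a\rangle+e$ and $S$ is the shape. Condition on $(o,S)$. By \eqref{e:gauss}, deleting $o$ changes the law after $k$ more idles by at most $|o|/(\delta\sqrt k)$. Now average, and replace the law of $S$ by $\mu$ using (U1).
\end{proof}

\begin{lemma}\label{l:indep}
Fix a set of at most $N$ regular operations in a circuit.
\begin{enumerate}
\item[(i)] The probability that three of them have size greater than $\eta$ is at most $N^2(\alpha/\eta)^4$.
\item[(ii)] If they are all idles and $N\le\delta^{-7}$, then $\|\sum e\|_2\le2\alpha\sqrt N$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call two operations \emph{adjacent} if one directly follows the other on a common unit. Let $O\ne O'$ be non-adjacent, with $O'$ starting no earlier than $O$. Condition on the history up to one period before $O'$, and on the Brownian motions of all units not involved in $O'$. This determines the outcome of $O$, and (U2) still applies to $O'$. (If $O'$ is in the first period, the two operations are independent.) Hence both sizes exceed $\eta$ with probability at most $(\alpha/\eta)^4$. Among any three operations two are non-adjacent, which proves (i).

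The mean error of an idle is an odd function of the initial shape, bounded by $\pi$. It therefore has mean zero under $\mu$, and it vanishes at the aligned shape. With the same conditioning, (U1) gives $|\E\,e_Oe_{O'}|\le2\pi^2\delta^{10}$ for non-adjacent idles. Each idle is adjacent to at most two others, so $\E(\sum e)^2\le3N\alpha^2+2\pi^2N^2\delta^{10}$. This proves (ii).
\end{proof}

The next estimate is the one that excludes a drift of the phase. It makes no assumption on the input phases.

\begin{lemma}\label{l:gates}
Consider a layer with waiting time $r$ and $k$ gates, which starts from aligned states or follows another layer. Then
\begin{equation}\label{e:gates}
\Bigl\|\sum_{\rm gates}e\Bigr\|_2\le\alpha\sqrt k+\frac{Ck\alpha^2}{\delta\sqrt r}.
\end{equation}
If the previous layer has the same matching, then the same bound holds for $\sum f$.
\end{lemma}

\begin{proof}
Let $\mathcal F$ be the history at the start of the layer. The gates are independent given $\mathcal F$, so it suffices to show that each satisfies $\|\E[e\mid\mathcal F]\|_2\le C\alpha^2/(\delta\sqrt r)$.

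Let $x_1,x_2$ be the states of its two units at the start of the layer, and let $\phi_1,\phi_2$ be their phases. Let $h(y_1,y_2)$ be the mean of $e$ given that the states after $r-1$ idles are $y_1,y_2$. Then $|h|\le\alpha$ by (U2). The map
\[
(y_1,y_2)\mapsto(\phi_1+\phi_2-y_2,\ \phi_1+\phi_2-y_1)
\]
is a composition of a swap, a reflection and a rotation. It preserves $Q_{\phi_1}^{r-2}\otimes Q_{\phi_2}^{r-2}$ and changes the sign of $h$. So $h$ has mean zero under this law, and Lemma~\ref{l:forget} gives
\[
\bigl|\E[e\mid\mathcal F]\bigr|\le2\alpha\Bigl(2\delta^{10}+\frac{\beta(x_1)+\beta(x_2)}{\delta\sqrt{r-2}}\Bigr).
\]
Taking the $L^2$-norm proves \eqref{e:gates}.

For $f$ we compare instead with $Q_{\phi_1}^{r-2}\otimes Q_{\phi_1}^{r-2}$. This law is preserved by the swap, which changes the sign of $f$. The additional term $|\phi_1-\phi_2|$ in Lemma~\ref{l:forget} equals $|f|$ for the previous gate, so its $L^2$-norm is at most $\alpha$.
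\end{proof}

\section{Averaging of phases}\label{s:avg}

In this section we prove Proposition~\ref{p:avg}. Let $\alpha=\gamma\delta$, $M=2^m$ and $P=\lceil L\rceil$. All layers have waiting time $r=\lceil M^{3/4}\rceil$.

Label the units of a block by $\{0,1\}^m$, and those of two blocks by $\{0,1\}^{m+1}$, the last coordinate indicating the block. A \emph{$j$-cube} is a set of labels in which the first $j$ coordinates are free and the others are fixed. The layer $H_j$ matches all labels that differ only in coordinate $j$. A \emph{sweep} is the circuit $H_1,\dots,H_m$. With exact linear gates, a sweep replaces all lifts in a block by their mean.

Sweeps do not suffice when phases may be antipodal, since parallel gates could then choose different midpoints. We therefore let one gate choose, and spread its choice. For $0\le l<j$, let $A_{j,l}$ be the set of labels whose coordinates $l+1,\dots,j-1$ vanish. The layer $X_{j,l}$ matches the labels of $A_{j,l}$ across coordinate $j$, and for $l\ge1$ the layer $Y_{j,l}$ matches them across coordinate $l$. Let $V_j$ be the circuit
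\[
X_{j,0},\ Y_{j,1},\ X_{j,1},\ \dots,\ Y_{j,j-1},\ X_{j,j-1}.
\]
Note that $X_{j,0}$ has one gate in each $j$-cube, and that $X_{j,j-1}=H_j$.

\begin{lemma}\label{l:merge}
Suppose that, at the start of $V_j$, the phases in the two $(j-1)$-cubes forming a $j$-cube are within $E_0$ of $a$ and $b$, respectively. Suppose that the operations of $V_j$ have total size $E_1$, and that $E=E_0+E_1\le1/50$. Then $a$ and $b$ have lifts for which all gates of $V_j$ in this cube are linear, and all lifts end within $E$ of $(a+b)/2$. Any lifts with $|a-b|\le\pi-\vt-2E$ may be used.
\end{lemma}

\begin{proof}
Choose the lifts so that the first gate is linear. Then $|a-b|\le\pi+\vt+2E$, and the last claim follows from \eqref{e:rule}.

Consider first exact linear gates with exact inputs. After $X_{j,l-1}$, the units of $A_{j,l-1}$ are at $(a+b)/2$ and the others are still at $a$ or $b$. The layer $Y_{j,l}$ brings the units of $A_{j,l}$ to $(3a+b)/4$ or $(a+3b)/4$, and $X_{j,l}$ brings them to $(a+b)/2$. Thus every gate after the first has inputs differing by $|a-b|/2$. Since $|a-b|/2+2E\le\pi-\vt$, induction over the operations shows that the true gates are linear too, and that the true lifts are within $E$ of the exact ones.
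\end{proof}

We now define $U'$. A \emph{cycle} consists of $V_1,\dots,V_m$, then $P$ sweeps, and then an empty layer. The idle of $U'$ consists of $P$ cycles, and we let $R\le L^4$ be its number of layers. The exchange consists of $V_{m+1}$, then $H_{m+1}$, and then enough empty layers to make $R$ in total. It is invariant under swapping the blocks. If the $M$ phases of a block lie in an open half-circle, the phase of the block is their mean in that half-circle. Otherwise it is the phase of the first unit. We have
\begin{equation}\label{e:deltaA}
\delta'=\delta\sqrt{R(r+2)/M}=\delta^{1+1/160+o(1)} .
\end{equation}

\begin{proof}[Proof of Proposition~\ref{p:avg}]
\emph{Step 1: property (U2) and tightness.} Each situation in (U2) for $U'$ involves at most $N=M^2\le\delta^{-1/10}$ operations of $U$. Let $E$ be the total size of the regular ones, and let $c=L^{-1/10}$. If no size exceeds $c$ and at most two exceed $c/N$, then $E\le3c$. Reliability and Lemma~\ref{l:indep}(i) therefore give
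\begin{equation}\label{e:badA}
\P(E>3c)\le N\delta^3+N^6(\alpha/c)^4\le\delta^{2.8}\le\delta'^{\,2}.
\end{equation}

Assume that $E\le3c$. Apply Lemma~\ref{l:merge} to $V_1,\dots,V_m$ in the preliminary idle, starting after its first period, and then apply (M). When the operation of $U'$ begins, the phases in each block are within $E$ of one point. This is trivially true for an aligned start as well. Since $\E E\le N\alpha$, Markov's inequality already gives tightness.

By (M) and Lemma~\ref{l:merge}, all gates in the operation of $U'$ are linear, for suitable lifts. Each operation of $U$ changes the sum of the lifts by its error $e$. Hence $e'=M^{-1}\sum e$, summed over a deterministic set of operations.

If the operation of $U'$ is a gate, then just after the extra layer $H_{m+1}$ the two block sums differ by $\sum f$, taken over that layer. Afterwards each block sum changes by the errors in that block. This expresses $Mf'$ through three deterministic sums. If the two initial block phases are at distance at most $\pi-\vt'\le\pi-\vt-4E$, then Lemma~\ref{l:merge} uses the lifts along the shorter arc. So $\mathcal W$ does not occur for $U'$.

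We bound these sums by Lemma~\ref{l:indep}(ii) for the idles and by Lemma~\ref{l:gates} for each layer of gates. Since sizes are bounded, \eqref{e:badA} handles the event $E>3c$, and we obtain
\[
\|z'\|_2\le C\alpha\sqrt{\frac{R(r+2)}M}+CR\alpha\Bigl(\frac1{\sqrt M}+\frac\gamma{\sqrt r}\Bigr)+C\delta'.
\]
The first term is $C\gamma\delta'$ by \eqref{e:deltaA}, and it is at least $\alpha M^{-1/8}$. The second is $\alpha M^{-3/8+o(1)}$. This proves (U2).

\emph{Step 2: property (U1).} We couple two blocks with arbitrary initial states so that after one cycle they differ by a rotation with probability $1-o(1)$. Repeating this $P$ times gives (U1), since $e^{-30P}\le\delta'^{\,10}$.

Declare failure as soon as the total size of the regular operations in either block exceeds $1/200$. This has probability $O(N\alpha)=o(1)$. Run the blocks independently until the last period of $V_m$. In that period use (U1) to give corresponding units the same shape. We declare failure whenever such a matching of shapes does not succeed, here or below. The total probability of this is at most $N\delta^{10}$.

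By Lemma~\ref{l:merge} and (M), we may rotate the second block so that all $2M$ phases stay within $1/200$ of one point until failure. We use lifts near that point. Let $D_i$ be the lift of unit $i$ in the second block minus its lift in the first. Let $\bar D$ be the mean of the $D_i$, and put $[D]=\sum_i|D_i-\bar D|$. Initially $[D]\le M$.

We couple each layer of the sweeps as follows, independently for each matched pair $i,j$. By \eqref{e:gauss}, the states of unit $i$ in the two blocks after $r-1$ idles can be written as $Y_i+g_i$ and $Y_i+D_i+\tilde g_i$, with the same $Y_i$, and similarly for $j$. Take $\tilde g_i+\tilde g_j=g_i+g_j$. Couple $\tilde g_i-\tilde g_j$ with $g_i-g_j$, independently of $Y_i$ and $Y_j$, so that
\[
D_i+\tilde g_i-g_i=D_j+\tilde g_j-g_j=\tfrac12(D_i+D_j)
\]
outside an event $F$ of probability at most $|D_i-D_j|/(\delta\sqrt{r-1})$. Off $F$, use the same noise in both blocks for the rest of the layer. On $F$, use independent noise, except that the final idle is used to match the shapes again.

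Barring failure, the shapes agree after the layer, and $D_i$ has been replaced by $\frac12(D_i+D_j)+\xi_i$. Here $\xi_i=0$ off $F$. On $F$ the first $r-1$ idles still preserve $D_i+D_j$. So by \eqref{e:rule}, $|\xi_i|$ is at most the total size of the remaining four idles and two gates. Given the past and $F$, each of these six sizes has mean at most $\alpha$. For the gates this is (U2). For the idles it is (U2) together with the fact that their initial shapes do not depend on the Gaussians.

Since $\sum_{\rm pairs}|D_i-D_j|\le[D]$ and $[\xi]\le2\sum_i|\xi_i|$, we find that
\[
\E\bigl([\xi]\,\one_{\text{no failure}}\mid\text{past}\bigr)\le\kappa[D],
\qquad\kappa=\frac{24\gamma}{\sqrt{r-1}}=M^{-3/8+o(1)} .
\]
Let $d_l$ be the expectation of $[D]$ after $l$ layers of a sweep, restricted to the event of no failure so far. Pairwise averaging does not increase $[\,\cdot\,]$, so $d_l\le(1+\kappa)d_{l-1}$. Moreover, the $m$ averagings of a sweep together map every vector to a constant. Duhamel's formula therefore gives
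\[
d_m\le\kappa\sum_{l<m}d_l\le\bigl((1+\kappa)^m-1\bigr)d_0\le e^{-3}d_0 .
\]
After $P$ sweeps the restricted expectation of $[D]$ is at most $M\delta^3$.

In the empty layer, \eqref{e:gauss} allows us to make every $D_i$ equal to $\bar D$, except with conditional probability $[D]/\delta$. The total probability of this exception is at most $M\delta^2=o(1)$. The two blocks then differ by a rotation, as claimed.
\end{proof}

\section{Correction of large errors}\label{s:corr}

In this section we prove Proposition~\ref{p:corr}. We write $\alpha=\gamma\delta$ and $K=2^m$, and use the labels, cubes and sweeps of Section~\ref{s:avg} with this $m$. Let
\[
r_j=\lceil K^2\gamma\rceil^{2j}\quad(1\le j\le m+1),\qquad r=r_{m+1},\qquad
p=3^{-2Km},\qquad P=\lceil60L/p\rceil .
\]
The layer $H_j$ now has waiting time $r_j$. A \emph{cycle} is a layer $Z$ with waiting time $r$, followed by two sweeps in each block. The idle and the exchange of $U'$ both consist of $2P+1$ cycles. In the idle, $Z$ is empty. In the exchange, $Z$ is the \emph{crossing layer}: it matches each of the $K/16$ units whose first four coordinates vanish with its counterpart in the other block. The phase of a block is $\arg\sum_ie^{\mathrm i\phi_i}$, or the phase of the first unit if this sum is zero.

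A \emph{move} is the part of a layer that concerns one matched pair or one unmatched unit. Its \emph{size} is the size of its gate, if any, plus $|\sum e|$ for each of its units, where the sum is over the idles of that unit. By \eqref{e:rule}, a matched move of size $z<1$ has outputs within $z$ of $(a_1+a_2)/2$, for some lifts of its inputs with $|a_1-a_2|<\pi+\vt+z$. Any lifts with $|a_1-a_2|\le\pi-\vt-z$ may be used. By (U2) and Lemma~\ref{l:indep}(ii), a move with waiting time $r_j$ satisfies
\begin{equation}\label{e:move}
\|z\|_2\le C\alpha\sqrt{r_j},
\end{equation}
even conditionally on the state one period before it starts.

Let $N$ be the number of moves of two blocks in three periods of $U'$. Then
\begin{equation}\label{e:parB}
\log N=O(L^{1/4}\log L),\qquad r=\delta^{o(1)},\qquad
\delta\le\delta\sqrt{r/K}\le\delta'=\delta^{1+o(1)} .
\end{equation}

The first lemma says that the circuit has a definite chance to organize any state. Let $w_j=C_0\alpha\sqrt{r_j}$, with $C_0$ a large absolute constant, and let $w=w_{m+1}=\delta^{1+o(1)}$. Call a state $x$ of $U$ \emph{calm} if $\beta(x)\le10\alpha$. After an idle, a unit is calm with probability at least $0.99$.

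\begin{lemma}\label{l:lucky}
Start one or two blocks from any state, and run a sweep followed by $Z$. With probability at least $p$ the following hold.
\begin{enumerate}
\item[(a)] After the sweep all units are calm, and the phases in each block are within $w_m$ of one point.
\item[(b)] If $Z$ is the crossing layer, then all its matched moves have size at most $w$, and their outputs are within $w$ of one point.
\end{enumerate}
\end{lemma}

We call a sweep \emph{lucky} if (a) holds, and a crossing layer \emph{lucky} if (a) and (b) hold.

\begin{proof}
We require that after the $j$-th layer all matched units are calm, and that the matched units in each $j$-cube have phases within $w_j$ of one point. The moves of a layer are independent given the past, and there are at most $2Km$ gates in total. So it suffices to give each gate a condition of conditional probability at least $1/3$ such that these conditions imply the requirement.

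For $j=1$ we ask that the gate have size at most $10\alpha$ and calm outputs. Now let $j\ge2$. Consider two $(j-1)$-cubes forming a $j$-cube, whose phases are within $w_{j-1}$ of $a$ and $b$. By Lemma~\ref{l:forget}, the input of each gate between them has a law within
\[
2\delta^{10}+\frac{2(w_{j-1}+10\alpha)}{\delta\sqrt{r_j-1}}\le\frac C{K^2}\le\frac1{20}
\]
of the common law $Q_a^{r_j-1}\otimes Q_b^{r_j-1}$.

There are two antipodal midpoints of $a$ and $b$. For one of them, say $a_*$, the first output is within $\pi/2$ of $a_*$ with probability at least $1/2$ under the common law. For each actual gate this has probability at least $0.45$. Since the inputs of the move are calm, \eqref{e:move} remains valid with a larger constant. Hence with probability at least $0.9$ the move has size at most $w_j/2$ and calm outputs. When both events occur, its outputs are within $w_{j-1}+w_j/2\le w_j$ of $a_*$.
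\end{proof}

The second lemma is deterministic. Call a move \emph{faulty} if its size exceeds $\eta=N^{-3}$. Let $\zeta$ be $w$ plus the total size of the non-faulty moves among the at most $N$ under consideration. Then $\zeta\le2N^{-2}$.

\begin{lemma}\label{l:robust}
For every $B\ge1$ there is $B'$ such that the following holds for small $\delta$. Suppose that at the start of a cycle
\begin{equation}\label{e:ordered}
\sum_{\text{first block}}|\phi_i-a|\le B,\qquad\sum_{\text{second block}}|\phi_i-b|\le B,
\end{equation}
and that at most two moves of the cycle are faulty. Then at its end \eqref{e:ordered} holds with $B'$, $a+x$ and $b-x$ in place of $B$, $a$ and $b$. In an idle cycle $x=0$, and the statement applies to each block separately. In an exchange cycle
\[
x=\frac1{2K}\sum_gd_g,
\]
where $g$ runs over the matched moves of $Z$, and $d_g$ is a lift of $b-a$ with $|d_g|\le\pi+1/20$. If $g$ is not faulty and its inputs are within $1/100$ of $a$ and $b$, then $d_g$ is the lift for which its outputs are near $a+d_g/2$.

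If no move is faulty, then the final phases in each block are within $\zeta$ of a point at distance at most $B'/K$ from $a+x$, respectively $b-x$. If moreover every term in \eqref{e:ordered} is at most $\zeta$, then this distance is at most $2\zeta$.
\end{lemma}

\begin{proof}
For the at most $200B+2$ moves $g$ for which $d_g$ is not specified in the statement, choose $|d_g|\le\pi$. We treat the first block; the second is symmetric. After $Z$, assign the \emph{ideal value} $a+d_g/2$ to the unit matched in $g$, and $a$ to each unmatched unit. Let the ideal values then evolve by exact averaging. The two ideal inputs of a move always differ by at most $1.6$. After four layers all ideal values are within $1/10$ of $a$, and after a sweep they equal $a+x$.

Let $D$ denote the distance of a true phase from its ideal value. Just after $Z$ we have $\sum_iD_i\le B_1$, where $B_1$ depends only on $B$. Consider a non-faulty move in a sweep whose inputs have distances $D_1,D_2$. If $D_1+D_2$ and the difference of its ideal inputs add up to at most $3$, then the move is linear, and its outputs satisfy
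\begin{equation}\label{e:lin}
D\le\tfrac12(D_1+D_2)+\eta .
\end{equation}
Otherwise we call the move \emph{special}. In that case $D_1+D_2\ge1.4$, and so $D\le\pi\le3(D_1+D_2)$.

Fix a unit at the end of the sweep. The moves on which its phase depends form a binary tree, whose leaves are the $K$ initial phases. The \emph{parents} of a node are its two inputs. Call a node a \emph{source} if it is a faulty move or a leaf with $D>1/100$. There are at most $q=100B_1+2$ sources. Mark the sources and all nodes that depend on them. Fewer than $q$ nodes have two marked parents, and unmarked nodes have $D\le1/50$ by \eqref{e:lin}.

From the fifth layer on, a non-faulty node with an unmarked parent has
\[
D\le\tfrac12(\pi+\vt+\eta)+\eta+\tfrac1{50}+\tfrac1{10}\le2 .
\]
So from the sixth layer on, a node can be special only if it has two marked parents, or if one of its parents is faulty or has two marked parents. Each branch of the tree therefore contains at most $2q+7$ special nodes. Iterating the two inequalities for $D$ gives, at the root,
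\[
D\le6^{2q+7}\Bigl(\frac{B_1}K+m\eta+\pi\sum_{\text{faulty nodes}}2^{-h}\Bigr),
\]
where $h$ is the number of layers after the faulty node. Such a node lies in the trees of $2^{h+1}$ roots. Summing over the roots bounds $\sum_iD_i$ by a constant depending only on $B$. The same argument applies to the second sweep, and the first claim follows.

If no move is faulty, the last display gives $D\le B'/K$ for all units after the first sweep. The second sweep is then linear, and brings all phases within $\zeta$ of the mean of its inputs. If in addition the initial distances are at most $\zeta$, then every move is linear and $D\le2\zeta$ throughout.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:corr}]
\emph{Step 1: property (U1).} Consider the last sweep of an idle cycle and the empty layer that follows it. Suppose the sweep is lucky, with phases near $a$. By Lemma~\ref{l:forget}, the law of the block after the empty layer is then within
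\[
K\Bigl(\delta^{10}+\frac{w_m+10\alpha}{\delta\sqrt r}\Bigr)\le\frac14
\]
of $(Q_a^{r+1})^{\otimes K}$. The law of the shape of the block under this product measure does not depend on $a$. So for any two initial states, the two shapes can be coupled over this time interval with probability at least $p/2$. An idle contains $P$ disjoint intervals of this kind, and $(1-p/2)^P\le\delta^{30}\le\delta'^{\,10}$.

\emph{Step 2: a bound on the size.} Consider one of the situations in (U2) for $U'$. We disregard the moves in the very first layer, unless the initial state is aligned. Let $\mathcal G$ be the event that
\begin{itemize}
\item at most two moves are faulty;
\item in the preliminary idle, if there is one, each block has a cycle that ends with a lucky sweep;
\item in the case of a gate, one of the first $P+1$ crossing layers is lucky.
\end{itemize}
The proof of Lemma~\ref{l:indep}(i) applies to moves, with \eqref{e:move} in place of (U2). Together with Lemma~\ref{l:lucky} and \eqref{e:parB}, it gives
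\begin{equation}\label{e:badB}
\P(\mathcal G^c)\le CN^2\alpha^4r^2\eta^{-4}+3\delta^{30}=\delta^{4+o(1)}\le\delta'^{\,3}.
\end{equation}
Set $\omega=N\zeta+K^{-1}\one_{\{\text{some move is faulty}\}}$, so that $\omega\le C/K$. We claim that
\begin{equation}\label{e:sizeB}
z'\le C\omega+C\delta^{30}\qquad\text{on }\mathcal G .
\end{equation}

Apply Lemma~\ref{l:robust} cycle by cycle, starting from the lucky sweeps or from the aligned state. After a cycle without faults, we recenter at the points given by the lemma, and may take $B=1$. As there are at most two faults, $B$ stays below an absolute constant. At most four cycles contain a fault or follow a cycle that does. Hence the centers evolve by $(a,b)\mapsto(a+x,b-x)$, up to errors whose total is $O(\omega)$. At the end of each cycle, the phases of the blocks are within $O(\omega)$ of the centers. This gives $|e'|\le C\omega$, for idles and for gates.

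It remains to treat $f'$ and $\mathcal W$. If all $d_g$ in a crossing layer equal some $d$, then $x=d/32$, and the new difference of the centers is $15d/16$ up to the errors above. This is the case in a lucky crossing layer, after which the centers are at distance less than $\pi-1/10$. It is also the case whenever the centers are at distance at most $\pi-1/10$, since then only one lift $d$ has $|d|\le\pi+1/20$. So after the lucky crossing layer the difference contracts by the factor $15/16$ at least $P$ times, and $|f'|\le C\omega+\pi\delta^{30}$.

Finally, suppose that the phases of the two blocks are at distance at most $\pi-\vt-K^{-1/2}$ when the exchange begins. Lift the centers along the shorter arc, with difference $d$. In the first crossing layer, all but $O(\sqrt K)$ matched moves are non-faulty and have inputs within $K^{-1/2}/4$ of the centers. All of these have $d_g=d$. The new difference of the lifts is thus $15d/16+O(K^{-1/2})$, which is less than $\pi-1/10$ in absolute value. From then on the two lifts contract towards their mean, which is conserved up to $O(\omega)$. So $\mathcal W$ does not occur, and \eqref{e:sizeB} is proved.

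\emph{Step 3: conclusion.} Since $C/K+C\delta^{30}\le L'^{\,-1/10}$, the bounds \eqref{e:badB} and \eqref{e:sizeB} show that $U'$ is reliable. By \eqref{e:move}, we have $\|\zeta\|_2\le CN\alpha\sqrt r$, and the probability of a fault is at most $CN^7\alpha^2r$. Therefore \eqref{e:parB} gives
\[
\|z'\|_2\le CN^4\alpha\sqrt r+C\delta'^{\,3/2}\le CN^4\sqrt K\,\gamma\delta'\le e^{L^{1/3}}\gamma\delta',
\]
which is (U2). Lastly, the total size $E$ of all regular operations of $U$ has mean at most $\delta^{1+o(1)}$. By (M), after a lucky sweep the phases of a block stay within $w+E$ of one point until the end of the preliminary idle. Tightness follows from Markov's inequality.
\end{proof}

\section{Construction of the flow}\label{s:flow}

Let $U_0$ be the unit of Proposition~\ref{p:base}, with the coupling specified in the proof of Lemma~\ref{l:geom} below. Obtain $U_{j+1}$ from $U_j$ by Proposition~\ref{p:avg} if $j$ is even, and by Proposition~\ref{p:corr} if $j$ is odd. We index all parameters by $j$, and write $b_j^2$ for the number of copies of $U_j$ in $U_{j+1}$.

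For small $T$ this induction never stops. Indeed, as long as it runs, we have $L_{j+1}\ge(1-o(1))L_j$ for all $j$ and $L_{j+2}\ge1.006L_j$ for even $j$. Hence
\[
\log\gamma_j\le CL_j^{1/3}\le\sqrt{L_j},\qquad
\vt_j\le\tfrac1{200}+CL_0^{-1/10}\le\tfrac1{100}.
\]
For the same reason,
\begin{equation}\label{e:sums}
\sum_j\bigl(\delta_j^{1/4}+b_j^{-1}\bigr)\to0\qquad\text{as }T\to0 .
\end{equation}
The quantity $n_j\delta_j^6$ increases in both steps, because $1/20>6/160$. Thus
\begin{equation}\label{e:nj}
n_j\ge(\delta_0/\delta_j)^6 .
\end{equation}

Let $\ell_0=1$ and $\ell_{j+1}=(b_j+1)\ell_j$. By \eqref{e:sums}, $\ell_j\le2\sqrt{n_j}$ for small $T$. A \emph{$j$-tile} is a square of side $\ell_j$ containing $n_j$ particles at fixed home positions. A $0$-tile has one particle, at its center. A $(j+1)$-tile is divided into $(b_j+1)^2$ slots of side $\ell_j$. Its top row and right column are empty, and each of the other slots holds a $j$-tile.

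\begin{lemma}\label{l:geom}
For small $T$, the idle of $U_j$ is produced by a smooth motion of the particles in a $j$-tile. The exchange is produced by a smooth motion in the rectangle formed by two horizontally adjacent $j$-tiles. In both cases the particles rest at home near the two ends of the period. They stay at distance at least $1/2$ from the boundary of the tile or rectangle, and at least $\rho$ from each other. Their $k$-th time derivatives are bounded by $C_kT^{1/2}$ for each $k\ge1$, uniformly in $j$.
\end{lemma}

\begin{proof}
In the idle of $U_0$ the particle rests. In the exchange, the two particles approach each other symmetrically to distance $\rho$, stay there during the middle third of the period, and return. The derivatives of this motion are $O(1/\tau_0)=O(T^{2/3})$.

Assume the claim for $U_j$, and write $b=b_j$, which is even. Particles in $j$-tiles or rectangles with disjoint interiors are at distance at least $1$, so they do not interact. We may therefore translate $j$-tiles while they idle without changing any coupling. To realize a layer, we use its second period to bring each matched pair of $j$-tiles into horizontally adjacent slots. We use its last period to return them. All copies of $U_j$ idle during these two periods.

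Call a simultaneous translation of some $j$-tiles by one slot a \emph{slide}. In the case of two blocks, one slide of the right block joins the occupied slots into a $2b\times b$ array. In either case we then have a rectangular array with an empty row above it and an empty column to its right.

Two horizontal neighbors can be swapped in six slides. Raise all rows above them, move the left tile up, move the right tile left, move the first tile right and then down, and lower the rows. Vertical neighbors are swapped in the same way, using the empty column. Hence every permutation of the array takes at most $Cb^4$ slides, and every matching can be realized.

We perform each slide smoothly in time $\tau_j/(Cb^4)$. Using $\tau_j=\delta_j^2n_j/(2T)$, $b^4\le\delta_j^{-1/10}$ and \eqref{e:nj}, we see that its speed is at most
\[
\frac{Cb^4\ell_j}{\tau_j}\le\frac{CT}{\delta_j^{2.1}\sqrt{n_j}}\le CT\delta_0^{-3}\delta_j^{0.9}\le CT^{1/2}\delta_j^{0.9}.
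\]
For small $T$ a slide lasts at least one unit of time, so its higher derivatives obey the same bound with constants $C_k$. The motion of a particle is a sum of one contribution from each level, and these bounds are summable by \eqref{e:sums}.
\end{proof}

We can now prove Theorem~\ref{t:main}.

\begin{proof}[Proof of Theorem~\ref{t:main}]
\emph{The flow.} Choose $j$-tiles $\Omega_0\subset\Omega_1\subset\cdots$, with $\Omega_0$ centered at the origin and with $\Omega_j$ in slot $(b_j/2,b_j/2)$ of $\Omega_{j+1}$. They exhaust the plane. Let $\Lambda\subset\Z^2$ be the set of their home positions. The empty rows and columns of level $j$ form strips of width $\ell_j$ and period $\ell_{j+1}$, at distance at least $\ell_{j+1}/4$ from the origin. They cover at most a fraction $C/b_j$ of any square centered at the origin. By \eqref{e:sums}, $\Lambda$ has lower density at least $1-\eps$ for small $T$.

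On the time interval $[0,\tau_j]$, let the particles of $\Omega_j$ perform the idle of $U_j$. These prescriptions are consistent, because in the first period of a layer all tiles idle in place. On $[0,\tau_j]$ the system \eqref{e:xy} thus splits into independent finite systems, one for each $j$-tile. In particular it is well posed.

Let $\chi$ be smooth, equal to $1$ near the origin, and supported in the disc of radius $\rho/2$. Write $y\wedge v=y_1v_2-y_2v_1$ and $\nabla^\perp=(-\partial_2,\partial_1)$, and set
\[
u(t,x)=\nabla^\perp\sum_{i\in\Lambda}\chi\bigl(x-x_i(t)\bigr)\,\bigl(x-x_i(t)\bigr)\wedge\dot x_i(t).
\]
The terms have disjoint supports, so $u$ is smooth and divergence-free, and \eqref{e:flow} holds. By Lemma~\ref{l:geom}, all derivatives of $u$ are bounded and $|u|+|\nabla u|\le CT^{1/2}$. This proves (i).

\emph{Long-range order.} Fix a particle $i$ and a time $t$. Let $O_j$ be the operation of the copy of $U_j$ containing $i$ that is in progress at time $t$. Then $O_j$ is one of the operations that make up $O_{j+1}$. Suppose that for some $k$ the operation $O_k$ is an idle, and that either it starts at a positive time or the initial configuration is aligned. Let $\Phi$ be its input phase. Then each of $O_0,\dots,O_k$ is in one of the situations of (U2).

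Suppose that the input phases of $O_{j+1}$ lie in an arc of length at most $1$. By tightness and (M), the input phases of $O_j$ lie within $2\delta_j^{1/4}$ of that arc, except on an event of probability $\delta_j^{1/4}$. Similarly, suppose that the inputs of $O_0$ lie in such an arc. Then $\theta_i(t)$ is within $\delta_0^{1/4}$ of it, except with probability $\delta_0^{1/4}$. This follows from \eqref{e:trap} and the Gaussian bound on the noise. Descending from level $k$ to level $0$, we obtain
\begin{equation}\label{e:final}
\P\bigl(|\theta_i(t)-\Phi|>3s\bigr)\le2s,\qquad s=\sum_j\delta_j^{1/4}.
\end{equation}
Here $s$ does not depend on $i$, $t$ or $k$, and it tends to zero as $T\to0$ by \eqref{e:sums}.

For (ii), choose $k$ with $\tau_k>t$. Then $O_k$ is the initial idle and $\Phi=0$. So \eqref{e:final} gives both bounds for small $T$.

For (iii), note that any two particles $i,i'$ belong to the same copy of $U_k$ for all large $k$. Whenever that copy performs an idle other than the first, \eqref{e:final} holds for both particles with the same $\Phi$. At those times $\E\cos(\theta_i-\theta_{i'})\ge1-\eps/2$, if $T$ is small. The long-run fraction of time that the copy spends in gates is at most $2/r$, where $r$ is the least waiting time in the circuits of $U_{k+1}$. This tends to zero as $k\to\infty$, and (iii) follows.
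\end{proof}

\end{document}
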